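\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\BF}{\mathfrak{BF}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\edge}{\mathfrak{e}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
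\title[Loewner Theory without absolute continuity]{Loewner Theory without absolute continuity: closed semigroups and Bernstein functions of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gumenyuk, Hasebe and P\'erez described the absolutely continuous evolution families contained in a closed semigroup of holomorphic self-maps of a simply connected plane domain. We describe \emph{all} continuous evolution families, in any closed semigroup of holomorphic self-maps of any bounded domain in~$\C^d$. They correspond, bijectively and homeomorphically, to pairs formed by an arbitrary continuous path in the group of units and a continuous increasing path in a pointed cone of infinitesimal generators. In particular, each of them becomes absolutely continuous after a conjugation and a change of time. As an application we obtain a L\'evy\,--\,Khintchine classification of the Laplace exponents of stochastically continuous inhomogeneous continuous-state branching processes with finitely many types, with no moment or bounded variation assumptions.
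\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A continuous-state branching process $(X_t)$ with $d$ types is determined by its Laplace exponents $v_{s,t}$, defined by
$$
\mathbb E\big[e^{-\langle z,X_t\rangle}\,\big|\,X_s=x\big]=e^{-\langle x,v_{s,t}(z)\rangle}.
$$
The components of $v_{s,t}$ are Bernstein functions of $d$ variables, and the Markov property gives $v_{s,t}=v_{s,r}\circ v_{r,t}$. So these maps form a reverse evolution family in a semigroup of holomorphic self-maps of $\UH^d$, where $\UH$ is the right half-plane. The regularity natural for Probability Theory is continuity in $(s,t)$; see~\cite{GHP2} for $d=1$. The Loewner\,--\,Kufarev equation, however, requires absolute continuity, both in the disk~\cite{BCM1} and on complete hyperbolic manifolds~\cite{BCM2,AB}.

Gumenyuk, Hasebe and P\'erez \cite[Theorems~1 and~2]{GHP1} considered a topologically closed semigroup $\U$ of holomorphic self-maps of a simply connected domain $D\subsetneq\C$. They proved that its infinitesimal generators form a closed convex cone $\Gen(\U)$, and that an \emph{absolutely continuous} evolution family lies in $\U$ exactly when its Herglotz vector field takes values in $\Gen(\U)$ almost everywhere. For Bernstein functions, this and Silverstein's formula~\cite{Sil} lead to a classification of one-type branching processes under the same regularity hypothesis~\cite{GHP2}.

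Absolute continuity has since been removed for two particular classes of maps in one variable. Hasebe and Hotta~\cite{HH} treated self-maps of the disk fixing the origin. Hasebe, Hotta and Murayama~\cite{HHM} treated reciprocal Cauchy transforms, and showed that continuous families are parametrized homeomorphically by a continuous drift and an increasing family of measures. This is the closest earlier result to ours, and the form of our answer is modelled on it.

On the probabilistic side, Fang and Li~\cite{FL} constructed one-type branching processes from an integral equation with a drift of locally bounded variation. Li and Zhang~\cite{LZ} studied the case of two types under a first moment condition. Waldenberger~\cite{Wal} derived such equations for stochastically continuous affine processes that are \emph{assumed} to be semimartingales, and showed that this assumption can fail. The papers \cite{FL,LZ} also allow fixed times of discontinuity, which we do not consider.

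The aim of this paper is to solve the problem for all closed semigroups at once, in every dimension, and assuming only continuity in time.

\subsection{Organization of the paper and summary of main results}
Section~\ref{S_prelim} contains definitions and background. The results are stated and proved in Section~\ref{S_results}.

In Sections~\ref{SS_gen} and~\ref{SS_Lip} we extend the two theorems of~\cite{GHP1} quoted above to an arbitrary bounded domain in $\C^d$ (Theorems~\ref{TH_cone} and~\ref{TH_Lip}). For the full semigroup $\Hol(D,D)$ of a complete hyperbolic domain, these statements are known~\cite{AB}.

The main result is Theorem~\ref{TH_main} in Section~\ref{SS_top}. It parametrizes all continuous evolution families in $\U$ by pairs $(g,\Psi)$. Here $g$ is any continuous path in the group of units of $\U$, and $\Psi$ is a continuous increasing path in a pointed subcone of~$\Gen(\U)$. Absolutely continuous families are those for which both $g$ and $\Psi$ are absolutely continuous. A change of time alone makes every family absolutely continuous if and only if $\Gen(\U)$ contains no line (Corollary~\ref{CR_sharp}).

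In Section~\ref{SS_BF} we apply this to Bernstein functions of several variables and obtain the classification of Laplace exponents, Theorem~\ref{TH_BF}.

The key step is Proposition~\ref{PR_gauge}, where we construct a monotone quantity that controls the variation of an evolution family modulo units. In the disk, the modulus of the derivative at a fixed point plays this role classically. The edge of a cone of generators and the use of monotone functions are ideas from the Lie theory of semigroups~\cite{HHL,Neeb}. A continuous group-valued drift appears in Feinsilver's description of additive processes on Lie groups~\cite{Fei}. Other borrowed arguments are credited where they occur.

\section{Preliminaries}\label{S_prelim}
\subsection{Semigroups of holomorphic self-maps}
Let $D\subset\C^d$ be a bounded domain. We regard $\X:=\Hol(D,\C^d)$ as a real Fr\'echet space with the seminorms $\|f\|_K:=\max_K|f|$, $K\subset D$ compact. Fix a closed ball $B\subset D$ of radius $2R$, let $B'$ be the concentric closed ball of radius~$R$, and put $\|f\|:=\|f\|_B$.

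By Vitali's theorem, a bounded sequence in $\X$ that converges on a non-empty open set converges in~$\X$. In particular, each of $\|\cdot\|$ and $\|\cdot\|_{B'}$ induces the topology of $\Hol(D,D)$. Composition is continuous on $\Hol(D,D)$, and inversion is continuous on $\Aut(D)$.

\begin{lemma}\label{LM_Hur}
Let $f_n\in\Hol(D,D)$ converge in $\X$ to a map $f$ with $\det f'\not\equiv0$. If all $f_n$ are injective, or if $D$ is convex, then $f(D)\subset D$.
\end{lemma}
\begin{proof}
In the first case $\det f_n'$ has no zeros, so by Hurwitz's theorem neither has $\det f'$. By Rouch\'e's theorem, each point $f(z)$ then lies in $f_n(D)$ for large~$n$. In the second case, if $f(z)\in\partial D$ for some $z$, the maximum principle puts $f(D)$ in a supporting real hyperplane. This contradicts $\det f'\not\equiv0$.
\end{proof}

Throughout, $\U$ is a \textsl{topologically closed semigroup}, i.e.\ a relatively closed subset of $\Hol(D,D)$ that contains $\id$ and is stable under composition. Its \textsl{group of units} is
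$$\Gamma:=\{g\in\U\cap\Aut(D)\colon g^{-1}\in\U\}.$$
We write $\phi\in\Gen(\U)$ if $\phi\in\X$ and the flow of $\dot w+\phi(w)=0$ exists on $D$ for all $t\ge0$ and consists of elements of~$\U$. The flow maps are denoted by $\exp(-t\phi)$. They are injective.

For $g\in\Aut(D)$ and $\phi\in\X$ put $g_*\phi:=(g'\phi)\circ g^{-1}$ and $g^*\phi:=(g^{-1})_*\phi$. These operations are jointly continuous. If $g\in\Gamma$ and $\phi\in\Gen(\U)$, then $g_*\phi\in\Gen(\U)$ and $\exp(-g_*\phi)=g\circ\exp(-\phi)\circ g^{-1}$.

\subsection{Topological evolution families}
Let $I=[0,T]$ with $0<T<\infty$, or $I=[0,T)$ with $0<T\le\infty$. Put $\Delta(I):=\{(s,t)\in I^2\colon s\le t\}$.

\begin{definition}
A \textsl{topological evolution family} in $\U$ is a continuous map $\Delta(I)\ni(s,t)\mapsto w_{s,t}\in\U$ such that $w_{s,s}=\id$ and $w_{s,t}=w_{r,t}\circ w_{s,r}$ for $s\le r\le t$. A \textsl{topological reverse evolution family} is defined in the same way, with the rule $v_{s,t}=v_{s,r}\circ v_{r,t}$.
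\end{definition}

It is a standard fact that each $w_{s,t}$ is injective. Indeed, let $z_1\ne z_2$, and suppose that $t$ is the first instant at which $w_{s,t}(z_1)=w_{s,t}(z_2)=:\zeta$. As $r\uparrow t$, the distinct points $w_{s,r}(z_j)$ tend to $\zeta$ and have the same image under $w_{r,t}$. But $w_{r,t}\to\id$, so $w_{r,t}$ is eventually injective on a fixed ball around~$\zeta$.

\begin{definition}
A \textsl{clock} is a non-atomic Radon measure $m$ on $I$ with full support. A topological (reverse) evolution family is \textsl{$m$-Lipschitz} if on each compact subinterval of $I$ we have $\|w_{s,t}-\id\|\le Cm([s,t])$ for some~$C$. It has \textsl{finite variation} if this holds for some clock. It is \textsl{absolutely continuous} if the clock can be taken absolutely continuous. The same terms apply to paths $\Psi\colon I\to\X$, with $\|\Psi_t-\Psi_s\|$ in place of $\|w_{s,t}-\id\|$.
\end{definition}

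Since $D$ is bounded, it suffices to check the inequality for $(w_{s,t})$ when $t-s$ is small. The change of time $t\mapsto m([0,t])$ turns $m$ into the Lebesgue measure. Thus families of finite variation are precisely the time changes of absolutely continuous ones.

A \textsl{field} is a Borel map $I\ni t\mapsto\phi_t\in\X$ that is bounded on compact subintervals. Given a clock $m$, we say that $\phi$ \textsl{generates} $(w_{s,t})$ if
\begin{equation}\label{EQ_LK}
w_{s,t}(z)=z-\int_s^t\phi_r\big(w_{s,r}(z)\big)\,m(\di r),\qquad z\in D,\quad (s,t)\in\Delta(I).
\end{equation}
After the change of time this is a Carath\'eodory ODE. Its solutions exist locally, are unique forward and backward, and depend holomorphically on~$z$.

We also need the following consequence of Lebesgue's differentiation theorem, applied on a countable dense subset of $D$, and Vitali's theorem. A path in $\X$ that is $m$-Lipschitz in every seminorm is the indefinite $m$-integral of a field. Moreover, a field is $m$-a.e.\ the derivative in $\X$, with respect to $m$, of its indefinite integral.

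\begin{remark}\label{RM_bihol}
A biholomorphism transports all these notions: self-maps by conjugation, and elements of $\X$ as vector fields. So Theorems~\ref{TH_cone}\,--\,\ref{TH_main} also hold for domains biholomorphic to bounded ones. This includes simply connected domains $D\subsetneq\C$, and also $\UH^d$, which is equivalent to a bounded \emph{convex} domain.
\end{remark}

\subsection{Bernstein functions}
Put $E:=[0,\infty)^d\setminus\{0\}$, $\one:=(1,\dots,1)$ and $\langle z,x\rangle:=\sum_jz_jx_j$. The following result is classical, see \cite[Chapter~4]{Boch}.

\begin{result}
For $f\in\Hol(\UH^d,\C)$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] on $(0,\infty)^d$ we have $f\ge0$ and $(-1)^{|n|-1}\partial^nf\ge0$ for every multi-index $n\neq0$;
\item[(ii)] there are $\alpha\ge0$, $\beta\in[0,\infty)^d$ and a measure $\rho$ on $E$ that integrates $\min\{1,\langle\one,x\rangle\}$ such that
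\begin{equation}\label{EQ_BF}
f(z)=\alpha+\langle z,\beta\rangle+\int_E\big(1-e^{-\langle z,x\rangle}\big)\rho(\di x).
\end{equation}
\end{itemize}
\end{result}

Such an $f$ is called a \textsl{Bernstein function}. By~(ii), it maps $\UH^d$ into $\UH$ unless $f\equiv0$. Let $\BF_d$ be the set of self-maps of $\UH^d$ whose components are Bernstein functions. By (i) and Fa\`a di Bruno's formula, $\BF_d$ is a topologically closed semigroup.

\section{Results}\label{S_results}
\subsection{Infinitesimal generators in topologically closed semigroups}\label{SS_gen}

\begin{theorem}\label{TH_cone}
Let $\U$ be a topologically closed semigroup of holomorphic self-maps of a bounded domain $D\subset\C^d$.
\begin{itemize}
\item[(A)] Let $f_n\in\U$, $\varepsilon_n\to0^+$, and $(\id-f_n)/\varepsilon_n\to\phi$ in~$\X$. If all $f_n$ are injective, or if $D$ is convex, then $\phi\in\Gen(\U)$.
\item[(B)] $\Gen(\U)$ is a closed convex cone, and $\{\phi\in\Gen(\U)\colon\|\phi\|\le1\}$ is compact in~$\X$.
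\end{itemize}
\end{theorem}

The proof rests on two lemmas. The first takes the place of the Berkson\,--\,Porta formula. Its proof is H.~Cartan's iteration argument, cf.\ \cite[Chapter~9]{Nar}.

\begin{lemma}\label{LM_Cartan}
For each compact $K\subset D$ there is $C_K$ such that $\|f-\id\|_K\le C_K\|f-\id\|$ for all $f\in\Hol(D,D)$.
\end{lemma}
\begin{proof}
Choose $\eta>0$ so that the closed $\eta$-neighbourhood $K_\eta$ of $K$ lies in~$D$. By Vitali's theorem there is $\delta\in(0,R)$ such that every $p\in\Hol(D,D)$ with $\|p-\id\|_{B'}\le\delta$ satisfies $\|p-\id\|_K\le\eta$, and $p'$ differs from the identity matrix by at most $1/2$ in operator norm on~$K_\eta$.

Put $\varepsilon:=\|f-\id\|$. If $\varepsilon=0$, then $f=\id$. If $\varepsilon>\delta$, then $\|f-\id\|_K\le(\varepsilon/\delta)\diam D$. Otherwise let $N:=\lfloor\delta/\varepsilon\rfloor\ge\delta/(2\varepsilon)$. By induction, $\|f^{\circ k}-\id\|_{B'}\le k\varepsilon\le\delta$ for $k\le N$. For $z\in K$ the segment from $z$ to $f(z)$ lies in $K_\eta$, and therefore
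$$
\big|f^{\circ k}(f(z))-f^{\circ k}(z)-(f(z)-z)\big|\le\tfrac12|f(z)-z|,\qquad 0\le k<N.
$$
Summing over $k$ gives $\frac N2|f(z)-z|\le|f^{\circ N}(z)-z|\le\diam D$. So we may take $C_K:=4\diam D/\delta$.
\end{proof}

Let $\Y$ be the set of all $\psi\in\X$ with $\|\psi\|_K\le C_K\|\psi\|$ for every~$K$. It is closed and stable under real scalars. It contains all the maps $f-\id$, and hence $\Gen(\U)$. By Montel's theorem, $\{\psi\in\Y\colon\|\psi\|\le1\}$ is compact. By Vitali's theorem, a sequence in $\Y$ that converges in the norm $\|\cdot\|$ converges in~$\X$.

Lemma~\ref{LM_Cartan} and Cauchy's estimates give the following bounds. They hold for $\psi\in\Y$, $p\in\Hol(D,D)$, and all $f\in\Hol(D,D)$ sufficiently close to~$\id$:
\begin{gather}
\|\psi\circ f-\psi\|_K\le C\|\psi\|\,\|f-\id\|,\label{E1}\\
\|(p\circ f-\id)-(p-\id)-(f-\id)\|\le C\|p-\id\|\,\|f-\id\|,\label{E2}\\
\|h_*\psi\|\le C\|\psi\|,\qquad \|h\circ f\circ h^{-1}-\id-h_*(f-\id)\|\le C\|f-\id\|^2.\label{E3}
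\end{gather}
In~\eqref{E1}, the constant and the neighbourhood of $\id$ depend on~$K$. Inequality~\eqref{E2} is the case $\psi=p-\id$. In~\eqref{E3}, they are uniform for $h$ in a compact subset of $\Aut(D)$. Taking $p=f^{-1}$ in~\eqref{E2}, we see that automorphisms $f$ close to $\id$ satisfy
\begin{equation}\label{E4}
\|(f^{-1}-\id)+(f-\id)\|\le C\|f-\id\|^2.
\end{equation}

Finally, suppose that a $\Y$-valued field $\phi$ generates $(w_{s,t})$, and put $A:=\int_s^t\|\phi_r\|\,m(\di r)$. Then
\begin{equation}\label{E5}
\|w_{s,t}-\id\|\le CA,\qquad\Big\|w_{s,t}-\id+\int_s^t\phi_r\,m(\di r)\Big\|\le CA^2,
\end{equation}
with $C$ depending only on $D$ and~$B$. Indeed, for small $A$ the trajectories starting in $B$ stay in a slightly larger ball, and \eqref{E5} follows from~\eqref{EQ_LK} and Cauchy's estimates. For the other values of $A$ it holds because $D$ is bounded. In particular, $\|\exp(-\phi)-\id+\phi\|\le C\|\phi\|^2$ for $\phi\in\Gen(\U)$.

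The second lemma is a non-autonomous product formula of Chernoff type, cf.~\cite{RS}. It requires no completeness of~$D$.

\begin{lemma}\label{LM_prod}
Let $I$ be compact, $m$ a clock and $\phi$ a field. For each $n$ let $\theta_0<\dots<\theta_N$ be a partition of $I$ and let $f_1,\dots,f_N\in\U$, all depending on~$n$. Suppose that the mesh tends to $0$, that the $f_k$ are injective or $D$ is convex, and that
\begin{equation}\label{EQ_consist}
\sum_{k=1}^N\Big\|f_k-\id+\int_{\theta_{k-1}}^{\theta_k}\phi_r\,m(\di r)\Big\|\to0\quad\text{as }n\to\infty.
\end{equation}
Let $F^n_{s,t}$ be the composition of those $f_k$ for which $s<\theta_k\le t$, smaller indices acting first. Then $\phi$ generates a topological evolution family $(w_{s,t})$ in $\U$, and $F^n_{s_n,t_n}\to w_{s,t}$ whenever $(s_n,t_n)\to(s,t)$ in $\Delta(I)$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ so that $\int\|\phi_r\|\,m(\di r)<R/4$ over any interval of length at most~$\delta$. Suppose first that $t-s<\delta$. Let $B''$ be the ball of radius $3R/2$ concentric with~$B$. On $B''$ the map $\phi_r$ is Lipschitz with constant $2\|\phi_r\|/R$. For $z\in B'$, the solution $x(r)$ of~\eqref{EQ_LK} with $x(s)=z$ exists and stays in $B''$ for $|r-s|\le\delta$.

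Put $x_n(r):=F^n_{s_n,r}(z)$ for $s_n\le r\le t_n$. By~\eqref{EQ_consist}, the sum of $\|f_k-\id\|$ over the relevant $k$ is at most $R/4+o(1)$. So $x_n$ stays in $B''$ for large~$n$. Since $x_n$ is constant on each $[\theta_{k-1},\theta_k)$, condition~\eqref{EQ_consist} also gives
$$
x_n(r)=z-\int_{s_n}^r\phi_{r'}\big(x_n(r')\big)\,m(\di r')+o(1),
$$
uniformly in $r$ and $z\in B'$. By Gronwall's inequality, $x_n(t_n)\to x(t)$.

By Vitali's theorem, $F^n_{s_n,t_n}$ converges in $\X$ to a map $w_{s,t}$, which coincides with the local flow on~$B'$. The flow is injective, so $\det w_{s,t}'\not\equiv0$. By Lemma~\ref{LM_Hur}, $w_{s,t}$ is a self-map of $D$, and hence $w_{s,t}\in\U$. The map $w_{s,t}$ is continuous in $(s,t)$ on $B'$, hence in~$\X$. Consequently both sides of~\eqref{EQ_LK} are holomorphic in~$D$. They agree on $B'$, so they agree everywhere.

For general $(s,t)$, split $[s,t]$ into intervals shorter than $\delta$, and use the uniqueness of solutions and the continuity of composition.
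\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_cone}]
For (A), apply Lemma~\ref{LM_prod} on an arbitrary interval $[0,S]$, with the Lebesgue measure and the constant field~$\phi$. Use steps of length $\varepsilon_n$ with the map $f_n$ on each of them, and the map $\id$ on the last incomplete step.

For (B), the set $\Gen(\U)$ is clearly a cone. If $\Gen(\U)\ni\phi_n\to\phi$, apply (A) with $\varepsilon_n=1/n$ and $f_n=\exp(-\phi_n/n)$. By~\eqref{E5} this gives $\phi\in\Gen(\U)$. If $\phi,\psi\in\Gen(\U)$, take $f_n=\exp(-\phi/n)\circ\exp(-\psi/n)$. By \eqref{E2} and~\eqref{E5} this gives $\phi+\psi\in\Gen(\U)$. Compactness follows from $\Gen(\U)\subset\Y$.
\end{proof}

\subsection{Evolution families of finite variation}\label{SS_Lip}

\begin{theorem}\label{TH_Lip}
Let $m$ be a clock. Every $\Gen(\U)$-valued field generates an $m$-Lipschitz evolution family in~$\U$. Conversely, every $m$-Lipschitz evolution family in $\U$ is generated by a $\Gen(\U)$-valued field, and this field is determined $m$-a.e.\ by
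\begin{equation}\label{EQ_field}
\phi_t=\lim_{t'\downarrow t}\frac{\id-w_{t,t'}}{m([t,t'])}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2]{GHP1}. Indeed, a Herglotz vector field $\phi$ becomes a field in our sense when it is divided by $1+\|\phi_t\|$ and the clock is $(1+\|\phi_t\|)\,\di t$. Our notion of absolute continuity agrees with the usual pointwise one, because by equicontinuity there is a finite set $F\subset B$ with $\|\psi\|\le2\max_F|\psi|$ for all $\psi\in\Y$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{TH_Lip}]
We may assume that $I$ is compact. Let $\phi$ be a $\Gen(\U)$-valued field. The integrals $\chi_k:=\int_{\theta_{k-1}}^{\theta_k}\phi_r\,m(\di r)$ belong to the closed convex cone $\Gen(\U)$. The maps $f_k:=\exp(-\chi_k)$ satisfy~\eqref{EQ_consist}, because $\sum_k\|\chi_k\|^2\to0$. So $\phi$ generates an evolution family in~$\U$. By~\eqref{E5}, this family is $m$-Lipschitz and \eqref{EQ_field} holds $m$-a.e.

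Conversely, let $(w_{s,t})$ be $m$-Lipschitz. For compact $K\subset D$ the set $K':=\bigcup_rw_{0,r}(K)$ is compact, and $\|w_{0,t}-w_{0,s}\|_K\le\|w_{s,t}-\id\|_{K'}$. By Lemma~\ref{LM_Cartan}, $t\mapsto w_{0,t}$ is $m$-Lipschitz in every seminorm, so it is differentiable $m$-a.e.

At a point $t$ of differentiability, the quotients in~\eqref{EQ_field} are bounded in $\X$ and converge on the open set $w_{0,t}(D)$. Hence they converge in $\X$, and by Theorem~\ref{TH_cone}\,(A) the limit $\phi_t$ lies in $\Gen(\U)$. Setting $\phi_t:=0$ on a Borel null set containing the remaining points, we obtain a field. For all $s$ and $z$, the function $t\mapsto w_{s,t}(z)$ is $m$-Lipschitz and has right derivative $-\phi_t(w_{s,t}(z))$ for $m$-a.e.~$t$. This proves~\eqref{EQ_LK}.
\end{proof}

\subsection{Topological evolution families in closed semigroups}\label{SS_top}
\subsubsection{Statement of results}
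The \textsl{edge} $\edge:=\Gen(\U)\cap(-\Gen(\U))$ is a real vector space. By Theorem~\ref{TH_cone}\,(B) it is finite-dimensional, and clearly $\exp(\edge)\subset\Gamma$. Fix a continuous real-linear projection $P$ of $\X$ onto $\edge$, and put
$$
\Gen_0:=\Gen(\U)\cap\ker P.
$$
This is a closed convex cone containing no line, and $\phi-P\phi\in\Gen_0$ for every $\phi\in\Gen(\U)$. The choice of $P$ is analogous to the choice of a truncation function in the L\'evy\,--\,Khintchine formula.

\begin{definition}
A \textsl{driving pair} $(g,\Psi)$ consists of continuous paths $g\colon I\to\Gamma$ and $\Psi\colon I\to\X$ such that $g_0=\id$, $\Psi_0=0$, and $\Psi_t-\Psi_s\in\Gen_0$ whenever $s\le t$.
\end{definition}

\begin{theorem}\label{TH_main}
Let $\U$ be a topologically closed semigroup of holomorphic self-maps of a bounded domain $D\subset\C^d$.
\begin{itemize}
\item[(A)] Let $(g,\Psi)$ be a driving pair. For a partition $s=\theta_0<\dots<\theta_N=t$ put
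$$
p_k:=g_{\theta_k}\circ g_{\theta_{k-1}}^{-1}\circ\exp\big(-(\Psi_{\theta_k}-\Psi_{\theta_{k-1}})\big).
$$
As the mesh tends to $0$, the maps $p_N\circ\dots\circ p_1$ converge to a limit $w_{s,t}$, and $(w_{s,t})$ is a topological evolution family in~$\U$. Moreover, $\Psi_t=\int_0^t\psi_r\,m(\di r)$ for some clock $m$ and some $\Gen_0$-valued field~$\psi$. For any such $m$ and $\psi$,
\begin{equation}\label{EQ_main}
w_{s,t}=g_t\circ u_{s,t}\circ g_s^{-1},
\end{equation}
where $(u_{s,t})$ is generated by the field $r\mapsto g_r^*\psi_r$.
\item[(B)] Every topological evolution family in $\U$ arises in this way from exactly one driving pair.
\item[(C)] This bijection is a homeomorphism for the topologies of uniform convergence on compact subsets of $I$ and of~$\Delta(I)$.
\item[(D)] For any clock $m$, the family $(w_{s,t})$ is $m$-Lipschitz if and only if both $(g_t\circ g_s^{-1})$ and $\Psi$ are $m$-Lipschitz.
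\end{itemize}
\end{theorem}

The path $g$ cannot be dispensed with unless the edge is trivial.

\begin{corollary}\label{CR_sharp}
Every topological evolution family in $\U$ is a time change of an absolutely continuous one if and only if $\edge=\{0\}$.
\end{corollary}

An example with $\edge=\{0\}$ is the semigroup of self-maps of the unit polydisk with non-negative Taylor coefficients. Its only automorphisms are the permutations of coordinates. It consists of the generating functions of multi-type branching with discrete states.

\begin{corollary}\label{CR_rev}
Topological reverse evolution families in $\U$ correspond bijectively and homeomorphically to driving pairs by the formula $v_{s,t}=g_s^{-1}\circ u_{s,t}\circ g_t$, where
\begin{equation}\label{EQ_rev}
u_{s,t}(z)=z-\int_s^t\big((g_r)_*\psi_r\big)\big(u_{r,t}(z)\big)\,m(\di r)
\end{equation}
and $m,\psi$ are as in Theorem~\ref{TH_main}\,(A). Assertion {\rm(D)} holds with $(g_s^{-1}\circ g_t)$ in place of $(g_t\circ g_s^{-1})$.
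\end{corollary}

\subsubsection{Auxiliary statements and proofs}

\begin{lemma}\label{LM_ell}
There exist a continuous real-linear functional $\ell$ on $\X$ and a number $\delta_0>0$ such that:
\begin{itemize}
\item[(i)] $\ell(\phi)\ge\|\phi\|$ for all $\phi\in\Gen_0$;
\item[(ii)] if $f\in\U$ is injective and $\psi:=\id-f$ satisfies $\|\psi\|\le\delta_0$ and $\|P\psi\|\le\delta_0\|\psi\|$, then $\ell(\psi)\ge\frac12\|\psi\|$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $\Sigma:=\{\phi\in\Gen_0\colon\|\phi\|=1\}$ is compact. If $\phi\in\Sigma$, then $-\phi\notin\Gen_0$. By the Hahn\,--\,Banach theorem, some continuous functional is non-negative on $\Gen_0$ and positive at~$\phi$. A finite sum of such functionals is positive on $\Sigma$, and a multiple of it satisfies~(i). If $\Sigma$ is empty, take $\ell=0$.

Suppose that (ii) fails for $\delta_0=1/n$, for every $n$, and let $\psi_n=\id-f_n\ne0$ be a counterexample. A subsequence of $\psi_n/\|\psi_n\|\in\Y$ converges to some $\phi$ with $\|\phi\|=1$, $P\phi=0$ and $\ell(\phi)\le\frac12$. By Theorem~\ref{TH_cone}\,(A), $\phi\in\Gen_0$. This contradicts~(i).
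\end{proof}

\begin{proposition}\label{PR_gauge}
For every topological evolution family $(w_{s,t})$ in $\U$ there exist a clock $m$ and a continuous path $\gamma\colon I\to\Gamma$ with $\gamma_0=\id$ such that $(\gamma_t^{-1}\circ w_{s,t}\circ\gamma_s)$ is $m$-Lipschitz. If $\edge=\{0\}$, one can take $\gamma\equiv\id$.
\end{proposition}
\begin{proof}
Choose a compact set $K\subset D$ and $C_0>0$ such that
\begin{equation}\label{EQ_K}
\|P\chi\|+|\ell(\chi)|\le C_0\|\chi\|_K\quad\text{for all }\chi\in\X.
\end{equation}

\smallskip\noindent\textsc{Step 1: normalization.}
Define $\Theta\colon\edge\times\Hol(D,D)\to\edge$ by $\Theta(\xi,f):=P(\exp(\xi)\circ f-\id)$. The map $(\xi,z)\mapsto\exp(\xi)(z)$ is smooth on $\edge\times D$. In view of~\eqref{EQ_K}, $\Theta$ and $\partial_\xi\Theta$ are therefore jointly continuous. Also $\Theta(0,\id)=0$, and $\partial_\xi\Theta(0,\id)$ is the identity of~$\edge$. The implicit function theorem with a parameter gives a continuous map $\nu$ from a neighbourhood of $\id$ in $\Hol(D,D)$ to $\exp(\edge)\subset\Gamma$ such that
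$$
\nu(\id)=\id,\qquad P\big(\nu(f)\circ f-\id\big)=0.
$$

\smallskip\noindent\textsc{Step 2: a monotone quantity.}
Let $\eta>0$ be small, and suppose that $\|w_{s,t}-\id\|\le\eta$ for $\tau\le s\le t\le\tau'$. For such $s$ and $t$ put
$$
k_t:=\nu(w_{\tau,t}),\qquad F_t:=k_t\circ w_{\tau,t},\qquad\tilde w_{s,t}:=k_t\circ w_{s,t}\circ k_s^{-1}.
$$
We claim that if $\eta$ is small enough, independently of the evolution family, then
\begin{equation}\label{EQ_monot}
\|\tilde w_{s,t}-\id\|\le4\big(\ell(F_s)-\ell(F_t)\big).
\end{equation}

Let $\psi:=\id-\tilde w_{s,t}$. From $F_t=\tilde w_{s,t}\circ F_s$ we get $\psi\circ F_s=F_s-F_t$. Hence $P(\psi\circ F_s)=0$ by Step~1. Both $\|\psi\|$ and $\|F_s-\id\|$ tend to $0$ uniformly as $\eta\to0$. So by \eqref{E1} and~\eqref{EQ_K} we can choose $\eta$ so that $\|\psi\|\le\delta_0$ and
$$
\|P(\psi-\psi\circ F_s)\|+|\ell(\psi-\psi\circ F_s)|\le\min\{\delta_0,\tfrac14\}\,\|\psi\|.
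$$
In particular, $\|P\psi\|\le\delta_0\|\psi\|$. Since $\tilde w_{s,t}\in\U$ is injective, Lemma~\ref{LM_ell}\,(ii) gives $\ell(\psi)\ge\frac12\|\psi\|$. Therefore
$$\ell(F_s)-\ell(F_t)=\ell(\psi\circ F_s)\ge\tfrac14\|\psi\|,$$
as claimed. In particular, the continuous function $t\mapsto-\ell(F_t)$ is non-decreasing.

\smallskip\noindent\textsc{Step 3: gluing.}
Take a locally finite partition $0=\tau_0<\tau_1<\dots$ of $I$ such that Step~2 applies on each $[\tau_j,\tau_{j+1}]$. On this interval define, inductively in~$j$,
$$
\gamma_t:=k_t^{-1}\circ\gamma_{\tau_j},\qquad m(\di t):=\di t-\di\ell(F_t).
$$
The path $\gamma$ is continuous, because $k_{\tau_j}=\id$. For $s,t$ in the same interval,
$$\gamma_t^{-1}\circ w_{s,t}\circ\gamma_s=\gamma_{\tau_j}^{-1}\circ\tilde w_{s,t}\circ\gamma_{\tau_j}.$$
By \eqref{EQ_monot} and~\eqref{E3}, this family is $m$-Lipschitz on each interval. By~\eqref{E2}, it is so across the points $\tau_j$ as well. If $\edge=\{0\}$, then $\nu\equiv\id$ and hence $\gamma\equiv\id$.
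\end{proof}

\begin{lemma}\label{LM_change}
Fix a clock $m$.
\begin{itemize}
\item[(i)] The evolution family generated by an $\edge$-valued field lies in~$\Gamma$.
\item[(ii)] Let $(u_{s,t})$ and $(\hat u_{s,t})$ be topological evolution families in $\U$, and let $h\colon I\to\Gamma$ be continuous. Suppose that $u_{s,t}=h_t\circ\hat u_{s,t}\circ h_s^{-1}$, and put $h_{s,t}:=h_t\circ h_s^{-1}$. If two of the families $(u_{s,t})$, $(\hat u_{s,t})$, $(h_{s,t})$ are $m$-Lipschitz, then so is the third. Their respective fields $\phi,\hat\phi,\xi$ then satisfy
$$
\phi_t=\xi_t+(h_t)_*\hat\phi_t\quad\text{and}\quad\xi_t\in\edge\qquad m\text{-a.e.}
$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) Reverse the time on $[s,t]$ and change the sign of the field. The new field is again $\Gen(\U)$-valued. By Theorem~\ref{TH_Lip} it produces an element of $\U$, which is the required inverse by the uniqueness of solutions.

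(ii) We work on a compact subinterval. Write $u_{s,t}=h_{s,t}\circ\check u_{s,t}$, where $\check u_{s,t}:=h_s\circ\hat u_{s,t}\circ h_s^{-1}$. All three maps tend to $\id$ uniformly as $t-s\to0$. So for small $t-s$, by~\eqref{E2}, each of the numbers
$$\|u_{s,t}-\id\|,\qquad\|h_{s,t}-\id\|,\qquad\|\check u_{s,t}-\id\|$$
is at most twice the sum of the other two. By~\eqref{E3}, the last one is comparable with $\|\hat u_{s,t}-\id\|$. This proves the first assertion.

The relation between the fields follows from \eqref{E2}, \eqref{E3} and~\eqref{EQ_field}. Finally, $\xi_t\in\Gen(\U)$, and \eqref{E4} shows that $(\id-h_{t,t'}^{-1})/m([t,t'])\to-\xi_t$ for $m$-a.e.~$t$. Hence $-\xi_t\in\Gen(\U)$ by Theorem~\ref{TH_cone}\,(A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_main}]
\noindent\textsc{Proof of} (A).
By Lemma~\ref{LM_ell}\,(i), $\lambda(t):=\ell(\Psi_t)$ is continuous and non-decreasing, and $\|\Psi_t-\Psi_s\|\le\lambda(t)-\lambda(s)$. The increments of $\Psi$ lie in~$\Y$. So $\Psi$ is Lipschitz in every seminorm with respect to the clock $\di t+\di\lambda(t)$, and its derivative lies in the closed cone~$\Gen_0$.

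Now let $m$ and $\psi$ be arbitrary with $\Psi_t=\int_0^t\psi_r\,m(\di r)$. By Theorem~\ref{TH_Lip}, the field $g_r^*\psi_r$ generates an evolution family $(u_{s,t})$ in~$\U$. On a fixed compact subinterval of $I$ put
$$
\omega(\delta):=\sup\big\{\|g_r^*\chi-g_s^*\chi\|\colon|r-s|\le\delta,\ \chi\in\Gen_0,\ \|\chi\|\le1\big\}.
$$
By compactness, $\omega(\delta)\to0$ as $\delta\to0$. Since $\|\psi_r\|\le\ell(\psi_r)$,
\begin{equation}\label{EQ_Riemann}
\Big\|g_s^*(\Psi_t-\Psi_s)-\int_s^tg_r^*\psi_r\,m(\di r)\Big\|\le\omega(t-s)\big(\lambda(t)-\lambda(s)\big).
\end{equation}

Put $f_k:=\exp\big(-g_{\theta_{k-1}}^*(\Psi_{\theta_k}-\Psi_{\theta_{k-1}})\big)$. By \eqref{E5} and~\eqref{EQ_Riemann}, these maps satisfy~\eqref{EQ_consist} for the field $g_r^*\psi_r$. Since $p_k=g_{\theta_k}\circ f_k\circ g_{\theta_{k-1}}^{-1}$, Lemma~\ref{LM_prod} gives
$$
p_N\circ\dots\circ p_1=g_t\circ f_N\circ\dots\circ f_1\circ g_s^{-1}\to g_t\circ u_{s,t}\circ g_s^{-1}.
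$$

\medskip\noindent\textsc{Proof of} (B), \textsc{existence}.
Given $(w_{s,t})$, take $\gamma$ and $m$ from Proposition~\ref{PR_gauge}. Let $\phi$ be the field of $u^0_{s,t}:=\gamma_t^{-1}\circ w_{s,t}\circ\gamma_s$. Define two more fields by
\begin{equation}\label{EQ_split}
\xi_r:=\gamma_r^*P\big((\gamma_r)_*\phi_r\big)\in\edge,\qquad\psi_r:=(\gamma_r)_*(\phi_r-\xi_r)\in\Gen_0.
\end{equation}
By Lemma~\ref{LM_change}\,(i), $\xi$ generates a family $(h_{s,t})$ in~$\Gamma$. Put
$$
h_t:=h_{0,t},\qquad g_t:=\gamma_t\circ h_t,\qquad\Psi_t:=\int_0^t\psi_r\,m(\di r).
$$
Then $(g,\Psi)$ is a driving pair. By Lemma~\ref{LM_change}\,(ii), the family
$$g_t^{-1}\circ w_{s,t}\circ g_s=h_t^{-1}\circ u^0_{s,t}\circ h_s$$
is $m$-Lipschitz, and its field is $h_r^*(\phi_r-\xi_r)=h_r^*\gamma_r^*\psi_r=g_r^*\psi_r$. This is~\eqref{EQ_main}.

\medskip\noindent\textsc{Proof of} (B), \textsc{uniqueness}.
Suppose that $(g,\Psi)$ and $(\hat g,\hat\Psi)$ give the same evolution family. Represent $\Psi$ and $\hat\Psi$ by fields $\psi$ and $\hat\psi$ with respect to a common clock. The corresponding families in~\eqref{EQ_main} satisfy $u_{s,t}=h_t\circ\hat u_{s,t}\circ h_s^{-1}$ with $h_t:=g_t^{-1}\circ\hat g_t$. By Lemma~\ref{LM_change}\,(ii), $(h_t\circ h_s^{-1})$ is generated by the field
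$$
\xi_t=g_t^*\psi_t-(h_t)_*\hat g_t^*\hat\psi_t=g_t^*(\psi_t-\hat\psi_t),
$$
and $\xi_t\in\edge$ a.e. The edge is invariant under $\Gamma$, so $\psi_t-\hat\psi_t\in\edge\cap\ker P=\{0\}$ a.e. Hence $\Psi=\hat\Psi$ and $\xi=0$. It follows that $h\equiv\id$, that is, $g=\hat g$.

\medskip\noindent\textsc{Proof of} (C).
We may assume that $I$ is compact, so that both topologies are metrizable. The index $n$ will mark the objects associated with the $n$-th term of a sequence.

Suppose that $(g^n,\Psi^n)\to(g,\Psi)$ uniformly. Then
$$
\varepsilon_n:=\sup_{s\le t}\big\|(g^n_s)^*(\Psi^n_t-\Psi^n_s)-g_s^*(\Psi_t-\Psi_s)\big\|\to0.
$$
Choose integers $N_n\to\infty$ with $N_n\varepsilon_n\to0$. Given $(s_n,t_n)\to(s,t)$, divide $I$ into $N_n$ equal parts and add the points $s_n$ and~$t_n$.

The sequences $(g^n)$ and $(\lambda_n)$ converge uniformly. Hence $(\lambda_n)$ is bounded and equicontinuous, and \eqref{EQ_Riemann} holds for all the pairs with a common modulus~$\omega$. For $f_k:=u^n_{\theta_{k-1},\theta_k}$, estimates \eqref{E5} and~\eqref{EQ_Riemann} now give
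$$
\sum_k\Big\|f_k-\id+\int_{\theta_{k-1}}^{\theta_k}g_r^*\psi_r\,m(\di r)\Big\|\le o(1)+(N_n+2)\varepsilon_n\to0.
$$
By Lemma~\ref{LM_prod}, $u^n_{s_n,t_n}\to u_{s,t}$. Therefore $w^n\to w$ uniformly on $\Delta(I)$.

Conversely, suppose that $w^n\to w$ uniformly. By (B) and the part just proved, it suffices to show that the sequence of driving pairs is relatively compact. In Step~3 of the proof of Proposition~\ref{PR_gauge} we can use the same points $\tau_j$ for all~$n$. Since $\nu$ is continuous, the paths $\gamma^n$ and the functions $t\mapsto m_n([0,t])$ converge uniformly.

By \eqref{EQ_monot} and~\eqref{E3}, the fields $\phi^n$ are bounded uniformly in~$n$. So are the fields $\xi^n$ and $\psi^n$ in~\eqref{EQ_split}. Hence the paths $\Psi^n$ are equicontinuous and take values in a fixed compact subset of~$\Gen_0$. By~\eqref{E5}, we also have $\|h^n_{s,t}-\id\|\le Cm_n([s,t])$.

For small $\delta$ the set $Q:=\{h\in\Gamma\colon\|h-\id\|\le\delta\}$ is compact. Indeed, by~\eqref{E4}, limits of elements of $Q$ and of their inverses are close to $\id$ on~$B$. By Lemma~\ref{LM_Hur} these limits belong to $\U$, and they are mutually inverse. Every $h^n_t$ is a composition of a fixed number of elements of $Q$, so all the $h^n_t$ lie in one compact subset of~$\Gamma$. Since $h^n_t=h^n_{s,t}\circ h^n_s$, the paths $h^n$ are equicontinuous. The Arzel\`a\,--\,Ascoli theorem now applies to $(\gamma^n\circ h^n,\Psi^n)$, and every limit is a driving pair.

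\medskip\noindent\textsc{Proof of} (D).
If $(w_{s,t})$ is $m$-Lipschitz, the existence proof in (B) works with this clock and $\gamma\equiv\id$. It shows that $(g_t\circ g_s^{-1})$ and $\Psi$ are $m$-Lipschitz. Conversely, if $\Psi$ is $m$-Lipschitz, the clock $m$ can be used in~(A), so $(u_{s,t})$ is $m$-Lipschitz. It remains to apply Lemma~\ref{LM_change}\,(ii) to~\eqref{EQ_main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR_sharp}]
If $\edge=\{0\}$, apply Proposition~\ref{PR_gauge}. Otherwise take $\xi\in\edge\setminus\{0\}$ and a continuous function $c\colon I\to\R$ that is not of locally bounded variation. Put $w_{s,t}:=\exp\big((c(t)-c(s))\xi\big)$. By~\eqref{E5}, $\|w_{s,t}-\id\|\ge\frac12|c(t)-c(s)|\,\|\xi\|$ when $|c(t)-c(s)|$ is small. So this family does not have finite variation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR_rev}]
Fix $S\in I$, $S>0$. Reverse families over $[0,S]$ correspond to evolution families by $w_{s,t}:=v_{S-t,S-s}$. The formulas
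$$
\hat g_t:=g_{S-t}^{-1}\circ g_S,\qquad\hat\Psi_t:=\Psi_S-\Psi_{S-t}
$$
define a continuous involution of the set of driving pairs over $[0,S]$. Write~\eqref{EQ_main} for $(\hat g,\hat\Psi)$ and conjugate the middle factor by~$g_S$. Since $(g_S)_*\hat g_{S-r}^{\,*}=(g_r)_*$, we obtain $v_{s,t}=g_s^{-1}\circ u_{s,t}\circ g_t$ together with~\eqref{EQ_rev}. These formulas do not involve~$S$. By uniqueness, the pairs obtained for different $S$ are therefore consistent.
\end{proof}

\subsection{Evolution families of Bernstein functions}\label{SS_BF}
\subsubsection{Statement of results}
Let $e_1,\dots,e_d$ be the standard basis of~$\R^d$. For $z\in\UH^d$ and $x\in E$ put
$$
\Lambda_i(z,x):=e^{-\langle z,x\rangle}-1+z_i\big(1-e^{-\langle\one,x\rangle}\big),\qquad\kappa_i(x):=\Lambda_i(\one+e_i,x).
$$
With $y:=\sum_{j\ne i}x_j$ we have $\kappa_i(x)=1-e^{-y}+e^{-y}(1-e^{-x_i})^2$. This is comparable with $\min\{1,\,y+x_i^2\}$.

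\begin{definition}
A \textsl{set of characteristics} consists, for each $i=1,\dots,d$, of:
\begin{itemize}
\item[(a)] a continuous function $a_i\colon I\to\R$ with $a_i(0)=0$;
\item[(b)] non-atomic non-negative Radon measures $q_i$, $b_i$ and $\beta_{ij}$, $j\ne i$, on~$I$;
\item[(c)] a non-negative Borel measure $\pi_i$ on $I\times E$ such that $\pi_i(\{t\}\times E)=0$ and $\int_{[0,t]\times E}\kappa_i(x)\,\pi_i(\di r,\di x)<\infty$ for all $t\in I$.
\end{itemize}
We then write
\begin{multline*}
\Psi^i(z,\di r):=(z_i-1)\,q_i(\di r)+\sum_{j\ne i}(z_i-z_j)\,\beta_{ij}(\di r)\\
+(z_i^2-z_i)\,b_i(\di r)+\int_E\Lambda_i(z,x)\,\pi_i(\di r,\di x).
\end{multline*}
\end{definition}

\begin{theorem}\label{TH_BF}
For every set of characteristics, every $t\in I$ and every $z\in\UH^d$, the system
\begin{equation}\label{EQ_CB}
v^i_{s,t}(z)=e^{a_i(s)-a_i(t)}z_i-\int_s^te^{a_i(s)-a_i(r)}\,\Psi^i\big(v_{r,t}(z),\di r\big),\qquad i=1,\dots,d,
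\end{equation}
has a unique continuous solution $[0,t]\ni s\mapsto v_{s,t}(z)\in\UH^d$. The maps $v_{s,t}$ form a topological reverse evolution family in $\BF_d$. Every such family arises from exactly one set of characteristics.

The family has finite variation if and only if all the $a_i$ are of locally bounded variation. It is absolutely continuous if and only if all the $a_i$, $q_i$, $b_i$, $\beta_{ij}$ and the time marginals of $\kappa_i\pi_i$ are locally absolutely continuous.
\end{theorem}

For $d=1$, the absolutely continuous case is the classification of~\cite{GHP1,GHP2}. The exponential factors in~\eqref{EQ_CB} are the variation-of-constants device familiar from branching in a L\'evy environment~\cite{HLX}. Theorem~\ref{TH_BF} shows that they account for every possible irregularity of a continuous family beyond a change of time.

\subsubsection{Auxiliary statements and proofs}
An automorphism of $\UH^d$ is a permutation of coordinates followed by M\"obius maps in each coordinate. An automorphism of $\UH$ that maps $(0,\infty)$ increasingly into itself is a dilation. Hence the continuous paths in $\Gamma$ starting at $\id$ are exactly
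\begin{equation}\label{EQ_dil}
g_t(z)=\big(e^{-a_1(t)}z_1,\dots,e^{-a_d(t)}z_d\big)
\end{equation}
with $a_i$ as in~(a). Consequently $\edge$ consists of the real diagonal linear vector fields. We choose $P\phi:=\big(z_i\operatorname{Re}\phi_i(\one)\big)_{i=1}^d$. Then $\Gen_0=\{\phi\in\Gen(\BF_d)\colon\phi(\one)=0\}$.

Up to normalization, the next statement is the known form of multi-type branching mechanisms~\cite{RSk,DFS}. We include a short proof based on Theorem~\ref{TH_cone}.

\begin{proposition}\label{PR_LK}
We have $\phi\in\Gen_0$ if and only if each component of $\phi$ has the form
\begin{equation}\label{EQ_gen}
\phi_i(z)=q(z_i-1)+\sum_{j\ne i}\beta_j(z_i-z_j)+b(z_i^2-z_i)+\int_E\Lambda_i(z,x)\,\pi(\di x),
\end{equation}
where $q,\beta_j,b\ge0$, $\pi\ge0$ and $\int\kappa_i\,\di\pi<\infty$. The coefficients depend on $i$ and are uniquely determined by~$\phi_i$.
\end{proposition}
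\begin{proof}
In~\eqref{EQ_gen}, the functions $-\partial_j\phi_i$, $j\neq i$, and $\partial_i^2\phi_i$ are the Laplace transforms of $\beta_j\delta_{\{0\}}+x_j\pi$ and $2b\delta_{\{0\}}+x_i^2\pi$, respectively. This determines $\beta_j$, $b$ and $\pi$, and then~$q$.

Let $\mathcal C_i$ be the convex cone of all functions $f(\one)z_i-f(z)$ with $f$ a Bernstein function. If $\phi_i\in\mathcal C_i$ for all $i$, then $\id-\varepsilon\phi\in\BF_d$ for small $\varepsilon>0$. So $\phi\in\Gen_0$, by the convex case of Theorem~\ref{TH_cone}\,(A) and Remark~\ref{RM_bihol}. Conversely, let $\phi\in\Gen_0$ and $v_t:=\exp(-t\phi)$. Since $\phi(\one)=0$, we have $v_t(\one)=\one$, so $(z_i-v^i_t(z))/t\in\mathcal C_i$. As $\Gen_0$ is closed, we conclude that $\Gen_0=\prod_i\overline{\mathcal C_i}$.

Let $Z_i\subset\overline{\mathcal C_i}$ be the closure of the set of functions $\Lambda_i(\cdot,x)/\kappa_i(x)$, $x\in E$. They depend on $x$ continuously and injectively, and they tend to $z_i-1$ as $x\to\infty$. As $x\to0$ we have $\kappa_i(x)\sim y+x_i^2$ and, locally uniformly in~$z$,
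$$
\Lambda_i(z,x)=\sum_{j\ne i}x_j(z_i-z_j)+\tfrac12x_i^2(z_i^2-z_i)+o(y+x_i^2).
$$
Hence $Z_i$ is compact. It contains $z_i-1$, the functions $z_i-z_j$ and $\frac12(z_i^2-z_i)$, and every point added in taking the closure is a convex combination of these. So the functions~\eqref{EQ_gen} are exactly the integrals $\int_{Z_i}f\,\mu(\di f)$ with $\mu$ a finite non-negative measure.

These integrals belong to $\overline{\mathcal C_i}$, and by~\eqref{EQ_BF} they include all of~$\mathcal C_i$. The value of such an integral at $\one+e_i$ equals $\mu(Z_i)$. By weak compactness of bounded sets of measures on $Z_i$, the integrals therefore form a closed set. So this set is~$\overline{\mathcal C_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_BF}]
By Proposition~\ref{PR_LK}, a path $\Psi$ with $\Psi_0=0$ has increments in $\Gen_0$ if and only if its components have the form~\eqref{EQ_gen} with coefficients that vanish at $0$ and are non-decreasing in~$t$. Since the sets $Z_i$ are compact, the norm of $\phi\in\Gen_0$ is comparable with $\sum_i\phi_i(\one+e_i)$, and in the notation of~\eqref{EQ_gen}
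$$
\phi_i(\one+e_i)=q+\sum_{j\ne i}\beta_j+2b+\int\kappa_i\,\di\pi.
$$
So $\Psi$ is continuous, or absolutely continuous, if and only if each of these non-decreasing terms is so as a function of~$t$.

A non-decreasing family of finite measures $\kappa_i\pi_t$ on $E$ with continuous total mass defines a non-negative bimeasure. By the bimeasure extension theorem \cite[Chapter~2]{BCR}, it comes from a unique measure on $I\times E$. Together with~\eqref{EQ_dil}, this identifies driving pairs with sets of characteristics, where $\Psi^i_t(z)=\Psi^i(z,[0,t])$.

Now apply Corollary~\ref{CR_rev}. For $g$ as in~\eqref{EQ_dil} we have $(g_r)_*\psi_r=g_r\circ\psi_r\circ g_r^{-1}$ and $u_{s,t}(g_t(z))=g_s(v_{s,t}(z))$. So \eqref{EQ_rev} is equivalent to
$$
e^{-a_i(s)}v^i_{s,t}(z)=e^{-a_i(t)}z_i-\int_s^te^{-a_i(r)}\psi^i_r\big(v_{r,t}(z)\big)\,m(\di r).
$$
The measures $\psi^i_r(x(r))\,m(\di r)$ and $\Psi^i(x(r),\di r)$ agree for step functions $x$, and hence for continuous ones. Thus the last equation is~\eqref{EQ_CB}, and its solution is unique because that of~\eqref{EQ_rev} is. The final two assertions follow from Theorem~\ref{TH_main}\,(D) in the form given in Corollary~\ref{CR_rev}.
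\end{proof}

\end{document}
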